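\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\drw}{d^{\mathrm{rw}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{o_{\mathbb{P}}(1)}
\newcommand{\hI}{\widehat I}
\newcommand{\hJ}{\widehat J}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Cutoff for repeated averages on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put a unit mass on one of the $n$ vertices of a graph and repeatedly average the values at the two ends of a random edge. Convergence in $L^1$ requires that the random walk on the graph has mixed and that the averagings have produced entropy $\log n$. We show that there is no third obstruction when the walk mixes in time $O(\log n)$ and its information content is concentrated: from a typical start, the transition occurs at the larger of the two times. Without any concentration hypothesis, there is cutoff whenever the entropic time is at least twice the mixing time of the walk, and whenever the walk mixes at its own entropic time. No spectral gap, symmetry or tree structure is needed, and the giant component of a sparse random graph is among the new cases. The proofs rest on a first passage formula for the mass at a tagged particle, which also determines the mixing profile on every expander from every starting vertex.
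\end{abstract}

\maketitle

\section{Introduction}

Bourgain asked how long $n$ numbers take to become nearly equal if random pairs of them are repeatedly replaced by their average. Chatterjee, Diaconis, Sly and Zhang \cite{CDSZ} found an $L^1$ cutoff at $\frac12 n\log_2 n$ steps. When the allowed pairs are the edges of a graph, cutoff is known for a few families, most recently random regular graphs \cite{YZ}. We consider general graphs and ask how the answer is determined by the random walk.

Let $G$ be a connected graph on a set $V$ of $n$ vertices, with rates $c_{xy}=c_{yx}>0$ on its edges, and put $c(x)=\sum_y c_{xy}$. Each edge carries a Poisson clock of rate $c_{xy}$. When it rings, the values at its ends are averaged. If $c\equiv1$, a unit of time is about $n/2$ averagings. Let $A_{s,t}(x,y)$ be the mass at $y$ at time $t$, starting from a unit mass at $x$ at time $s$. The matrix $A_{s,t}$ is doubly stochastic. Its mean $P_{t-s}$ is the heat kernel of the walk that crosses each edge at rate $c_{xy}/2$. With $\pi$ the uniform law, set
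\[
d_x(t)=\E\|A_{0,t}(x,\cdot)-\pi\|_{\TV},\qquad \drw_x(t)=\|P_t(x,\cdot)-\pi\|_{\TV},
\]
and let $d(t)$ and $\drw(t)$ be the averages of these over $x$. On a vertex-transitive graph they are also the worst-case distances. We write
\[
\lambda=\log n .
\]
Along a sequence of graphs, \emph{cutoff at $\theta_0\lambda$} means that the distance at time $\theta\lambda$ tends to $1$ for $\theta<\theta_0$ and to $0$ for $\theta>\theta_0$.

There are two evident obstructions to mixing. The first is that $d_x\ge \drw_x$, by convexity. To describe the second, follow a tagged particle $X_t$ which, whenever an edge containing it rings, moves to a uniformly chosen end of that edge. Given the clocks, it has transition matrices $A_{s,t}$. Unconditionally, it is the random walk. Define
\[
I(s,t)=-\log P_{t-s}(X_s,X_t),\qquad J(s,t)=-\log A_{s,t}(X_s,X_t).
\]
Unless a start is specified, $X_0$ is uniform. Then $H(t)=\E I(0,t)$ is the mean entropy of the walk and $K(t)=\E J(0,t)$ is the mean entropy of the mass distribution. Both are concave. After passing to a subsequence, as we always do, the limits $\bar H(\theta)=\lim H(\theta\lambda)/\lambda$ and $\bar K(\theta)=\lim K(\theta\lambda)/\lambda$ exist. The initial rates of entropy production are
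\[
a=\lim_{\theta\downarrow0}\bar H(\theta)/\theta,\qquad h=\lim_{\theta\downarrow0}\bar K(\theta)/\theta\le a .
\]
We call $\lambda/h$ the \emph{entropic time}. On the complete graph with $c\equiv1$ one has $h=\log2$.

Our first two theorems assume the following.
\begin{itemize}
\item[(H1)] $\frac1n\sum_x c(x)^2=O(1)$.
\item[(H2)] Either $\drw(C\lambda)\to0$ for some constant $C$, or the weighted graphs are vertex-transitive.
\end{itemize}
Since $d\ge\drw$, (H2) holds whenever repeated averages mix in time $O(\log n)$, the order attained by the complete graph. Say that the walk has \emph{concentrated information} if $(I(0,s\lambda)-H(s\lambda))/\lambda\to0$ in probability for every fixed $s>0$.

\begin{thm}\label{thm:max}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(i)] If $\theta<1/h$, then $d(\theta\lambda)\to1$.
\item[(ii)] If the walk has concentrated information, then for $\theta>\theta'\ge1/h$,
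\[
\drw(\theta\lambda)\le d(\theta\lambda)\le \drw(\theta'\lambda)+o(1).
\]
\end{enumerate}
In particular, if $h>0$ and the walk has concentrated information and cutoff at $\tau\lambda$, where $\tau\ge0$, then repeated averages have cutoff at
\[
\max\{\tau,\,1/h\}\,\log n .
\]
\end{thm}

Part (ii) can fail without concentration (Remark \ref{rem:fail}). Still, much can be said with no such hypothesis. Below, $\op$ denotes a term tending to $0$ in probability.

\begin{thm}\label{thm:free}
Assume {\rm(H1)}, {\rm(H2)} and $h>0$.
\begin{enumerate}
\item[(i)] If $\drw(\tau\lambda)\to0$, then $d(\theta\lambda)\to0$ for all $\theta>\max\{2\tau,1/h\}$. So there is cutoff at $\lambda/h$ whenever $2\tau\le1/h$.
\item[(ii)] If $\drw(\theta\lambda)\to0$ for all $\theta>1/a$, there is cutoff at $\lambda/h$.
\item[(iii)] There is cutoff at $\lambda/h$ if and only if $\drw(\theta\lambda)\to0$ for all $\theta>1/h$ and $I(0,s\lambda)/\lambda\ge hs-\op$ for all $s\le1/h$.
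\end{enumerate}
\end{thm}

By (i), repeated averages either have cutoff or mix within twice the time taken by the walk. By (ii), if the walk has cutoff at its own entropic time, then repeated averages have cutoff at theirs.

Both theorems come from a formula that needs neither (H2) nor a uniform start. Fix an integer $L\ge1$. Call an interval $[u,v]$ with integer endpoints \emph{short} if $v-u\le L$ and \emph{long} otherwise. Its \emph{price} is $J(u,v)$ if it is short and $I(u,v)$ if it is long. Let $W_L(t)$ be the least total price of a partition of $[0,t]$ into such intervals. Thus $W_L$ involves the averaging dynamics only over times up to $L$. At larger scales it involves only the heat kernel.

\begin{thm}\label{thm:fpp}
Let $G$ be any weighted graph with $\max_x c(x)\le1$, and let $\gamma$ be the spectral gap of the walk. Let $1\le L\le t$ be integers and put $R=12(t/L)\log(2L)$. For every vertex $x$ and every $r\ge0$,
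\begin{equation}\label{eq:fpp}
\pp_x\big(|J(0,t)-W_L(t)|>R+r\big)\le3e^{-r/2}.
\end{equation}
Consequently, for $r\ge R$,
\begin{equation}\label{eq:profile}
d_x(t+6r/\gamma)-4e^{-r/2}\le\pp_x\big(W_L(t)\le\lambda-3r\big)\le d_x(t)+4e^{-r/2}.
\end{equation}
\end{thm}

For expanders, meaning that $\gamma$ is bounded below, any choice $L\to\infty$ in \eqref{eq:profile} determines the whole mixing profile up to a time shift $o(\log n)$. This holds from every start, whether or not there is cutoff. With $L\approx\lambda^{2/3}$ the shift is $o(\sqrt\lambda)$. On the complete graph, with this $L$ and with high probability, every short interval costs $\log 2$ per ring and every long interval costs at least $\lambda$. Then \eqref{eq:profile} returns the Gaussian profile of \cite{CDSZ} for the expected distance.

The rate $h$ can often be read off from an infinite graph.

\begin{cor}\label{cor:local}
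Suppose that degrees and rates are bounded and that the weighted graphs converge in the Benjamini--Schramm sense. Let $a_\infty$ and $h_\infty$ be the limits of $H(t)/t$ and $K(t)/t$ as $t\to\infty$ on the limiting graph. If $a_\infty>0$ and $\drw(\theta\lambda)\to0$ for all $\theta>1/a_\infty$, then $h_\infty>0$ and repeated averages have cutoff at $\lambda/h_\infty$.
\end{cor}

\begin{cor}\label{cor:ex}
Repeated averages have cutoff in the following cases. For random graphs the statements hold in probability.
\begin{enumerate}
\item[(a)] Cayley expanders with $D=\exp(o(\sqrt{\log n}))$ generators forming a conjugation-invariant set, with rates $1/D$. This includes all abelian Cayley expanders of such degree.
\item[(b)] The Cayley graph of $\Z_2^k$ with $D=\lceil\alpha k\rceil$ independent uniform generators, where $\alpha>1$, with rates $1/D$. The cutoff is at $\max\{1,s_\alpha\}k$, where $s_\alpha$ solves $\alpha\,\mathsf b\big((1-e^{-s/\alpha})/2\big)=1$ and $\mathsf b$ is the binary entropy in bits.
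\item[(c)] The giant component of the Erd\H os--R\'enyi graph with fixed mean degree $\mu>1$, with unit rates and a uniform starting vertex. The cutoff is at $\lambda/h_\infty$, where $h_\infty>0$ is the entropy rate of repeated averages on the Poisson$(\mu)$ Galton--Watson tree conditioned to survive.
\end{enumerate}
\end{cor}

In (b) both mechanisms occur: the walk sets the cutoff time for $\alpha$ below about $1.15$, and entropy sets it above. In (c) the spectral gap tends to zero.

Theorems \ref{thm:max} and \ref{thm:free} are first-order statements about a typical start. They say nothing useful about graphs on which the walk needs time $\gg\log n$. We do not know whether the factor $2$ in Theorem \ref{thm:free}(i) can be removed.

\subsection*{Overview of this paper}
Section \ref{s:back} reviews earlier work and Section \ref{s:sketch} outlines the argument. In Section \ref{s:proofs} we prove the first passage formula, then a comparison with the walk that uses no spectral gap, then Theorems \ref{thm:max} and \ref{thm:free}, and finally the corollaries.

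\subsection{Background}\label{s:back}
Aldous and Lanoue \cite{AL} developed the basic theory on weighted graphs, including the $L^2$ contraction and the representation by one and two particles. After \cite{CDSZ}, Quattropani and Sau \cite{QS} showed that there is no cutoff on finite-dimensional graphs. Caputo, Quattropani and Sau proved cutoff on hypercubes and complete bipartite graphs \cite{CQS1}, identified an entropic time for mean-field block averages \cite{CQS2}, and proved $L^2$ cutoff on random regular graphs \cite{CQS3}. Movassagh, Szegedy and Wang \cite{MSW} used entropy to get a universal lower bound of order $n\log n$ steps.

The closest work is that of Yao and Zhang \cite{YZ}. On random regular graphs they prove cutoff at $\lambda/h_\infty$, and there they obtain more than we do: a Gaussian profile from every start and the strict inequality $h_\infty<a_\infty$. They also give a criterion that converts estimates on $J$ into $L^1$ cutoff when there is a spectral gap. Our passage from \eqref{eq:fpp} to \eqref{eq:profile} is that argument, which goes back to \cite{CDSZ}. They single out general graphs as an outstanding problem. In \cite[Section 1.5]{YZ} they suggest that their approach should extend given a spectral gap, local convergence, the strict inequality and suitable information on the walk. Corollary \ref{cor:local} shows that for cutoff the gap and the strict inequality are not needed. Theorem \ref{thm:max} dispenses with local convergence too, and covers the regime in which the walk is the slower mechanism.

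Our hypotheses on the walk are familiar ones. Concentration of information underlies Salez's varentropy criterion \cite{Sa1}, which is sharp on bounded-degree expanders \cite{Sa2}; we ask for it at all times of order $\log n$. Cutoff of the walk at its entropic time is known for random regular graphs \cite{LS} and the giant component \cite{BLPS}. Bordenave and Lacoin \cite{BL} prove it for anisotropic walks on random regular graphs, for random lifts, and for strongly convergent actions of non-amenable groups with rapid decay. After Poissonization, such results for symmetric kernels are inputs to Theorem \ref{thm:free}(ii).

Splitting the history of two particles at their meetings is a standard device for directed polymers, where size-biasing leads to a pinning model along the tagged path \cite{Bi,Zy}. In a similar spirit, \cite{YZ} uses on trees the fact that a path avoiding the tagged one pays the entropy of the walk. What we add is that keeping the true environment on short intervals makes the decomposition sharp to first order on every graph. The argument also applies to products of general random stochastic matrices (Remark \ref{rem:matrices}), a subject raised in \cite{CDSZ}.

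\subsection{Proof sketch}\label{s:sketch}
The quantity $J$ is subadditive, and on any given interval it is unlikely to exceed $I$ by much. This bounds $J(0,t)$ above by $W_L(t)$, up to a small error.

For the converse, $e^{-J(0,t)}$ is the chance that a second particle, driven by the same clocks, ends where $X$ does. Except when both sit on a ringing edge, the two particles move as independent walks. So their history splits into short pieces, on which we keep the clocks, and long pieces without such meetings, on which we average the clocks out. Weighting each piece by the exponential of its price cancels the transition probability of $X$. Double stochasticity then lets us sum over the position of $X$ at each meeting. Every pattern of pieces contributes at most $1$, and there are only $e^{O((t/L)\log 2L)}$ patterns.

From a uniform start, short pieces cost about $h$ per unit time. If information is concentrated, a long piece of length $s$ costs about $H(s)$. Since $H$ is concave, mixing the two kinds of pieces does not help, and $J(0,t)\approx\min\{ht,H(t)\}$.

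It remains to pass to $L^1$ without a spectral gap. Shortly after both barriers are passed, concavity gives $J(0,u)+J(u,t)\ge(1+\epsilon)\log n$ for all $u$ away from the ends of $[0,t]$. Then a meeting in the middle of the interval contributes $o(1/n)$ to the second moment. Hence the clocks in the middle can be replaced by their mean, which is the heat kernel.

\section{Proofs}\label{s:proofs}

We write $\omega$ for the clocks, $\mathcal F_s$ for the history up to time $s$, and $N(s,t)$ for the number of rings in $(s,t]$ of edges containing the particle. For an interval $U=[s,t]$ we write $I(U)$, $J(U)$ and $|U|=t-s$. Constants $C$ may change from line to line. We often use the following consequence of Jensen's inequality:
\begin{equation}\label{eq:jensen}
\E Z^+\le\log(1+\E e^Z).
\end{equation}

\subsection{One particle and two particles}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
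\item[(a)] $I$ and $J$ are nonnegative and subadditive over adjacent intervals, and $J\le N\log2$.
\item[(b)] $\E[e^{J(s,t)-I(s,t)}\mid\mathcal F_s]\le1$. In particular $\E(J(U)-I(U))^+\le1$.
\item[(c)] $\pp_x(J(0,t)\le\lambda-r)\le d_x(t)+e^{-r}$, and likewise for $I$ and $\drw_x$.
\item[(d)] $H$ and $K$ are concave and nondecreasing, and $K\le H\le\lambda$.
\item[(e)] Under {\rm(H1)}, $\E N(0,t)^2\le Ct^2$ for $t\ge1$. Hence $h<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $A_{s,u}=A_{s,t}A_{t,u}$, because $P_t$ is a semigroup, and because the path taken has probability $2^{-N}$ given the clocks. For (b), given the clocks and $X_s=x$, the expectation is the sum of $P_{t-s}(x,y)$ over those $y$ with $A_{s,t}(x,y)>0$. For (c), at most $ne^{-r}$ vertices can carry mass at least $e^r/n$.

For (d) we argue as in \cite{KV}. Given $\omega$, the particle is a Markov chain with uniform marginals. So for $u\le t$ the entropy of $X_u$ given $(X_0,X_t,\omega)$ is $K(u)+K(t-u)-K(t)$. By the Markov property this is nondecreasing in $t$. Hence $K$ is concave, and being nonnegative it is nondecreasing. The same holds for $H$ without conditioning on $\omega$, and conditioning reduces entropy. For (e), $N(0,t)-\int_0^tc(X_s)\,ds$ is a martingale of variance $t\pi(c)$, and $X_s$ is uniform.
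\end{proof}

Let $Y$ be a second particle, independent of $X$ given the clocks and the starting points. The particles \emph{meet} at a ring if both are on the ringing edge. Put $\kappa(y)=2\E_yN(0,1)$.

\begin{lemma}\label{lem:two}
For all vertices $x,y,x',y'$,
\begin{gather}
\pp_{x,y}\big(X_t=x',\,Y_t=y',\text{ no meeting in }(0,t]\big)\le P_t(x,x')P_t(y,y'),\label{eq:nomeet}\\
\sum_{x}\pp_{x,y}\big(\text{a meeting in }(0,1]\big)\le\kappa(y).\label{eq:meet}
\end{gather}
\end{lemma}

\begin{proof}
Kill the pair at its first meeting. Each particle then crosses each adjacent edge $e$ that does not contain the other particle at rate $c_e/2$. The killing rate is the sum of $c_e$ over the edges containing both. Two independent walks make the same jumps, together with jumps along edges containing both, whose total rate is that same sum. So the killed pair is an independent pair killed at its first jump of the latter kind. This gives \eqref{eq:nomeet}.

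For \eqref{eq:meet}, condition on the clocks and the path of $Y$. If an edge $e$ containing $Y$ rings at time $s$, the probabilities that $X_{s-}\in e$ sum over $x$ to $\sum_{z\in e}\sum_xA_{0,s-}(x,z)=2$. Now sum over these rings.
\end{proof}

Call an integer $k\ge1$ \emph{marked} if there is a meeting in $(k-1,k]$. Given $S=\{k_1<\dots<k_p\}\subset\{1,\dots,m\}$, put $k_0=0$ and $k_{p+1}=m+1$. The \emph{pieces} of $S$ are the intervals $U_i=[k_i,k_{i+1}-1]$ for $0\le i\le p$. Some of them may be single points.

\begin{lemma}\label{lem:chain}
Fix $S$. For each $i$, fix a choice of $\Phi_i$ as either $e^{J(U_i)}$ or $e^{I(U_i)}\1\{\text{no meeting in }U_i\}$. Then, from any starting points,
\[
\E\Big[\1\{X_m=Y_m\}\prod_{i=0}^p\Phi_i\prod_{k\in S}\frac{\1\{k\text{ is marked}\}}{1+\kappa(Y_{k-1})}\Big]\le1 .
\]
\end{lemma}

\begin{proof}
For $g\ge0$ on $V\times V$ let $\|g\|=\max_y\sum_xg(x,y)$. The weight $e^J$ cancels the transition probability of $X$, so for any $s\ge0$,
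\[
\E_{x,y}\big[e^{J(0,s)}g(X_s,Y_s)\big]\le\E\sum_{x',y'}A_{0,s}(y,y')g(x',y')\le\|g\| .
\]
Similarly, by \eqref{eq:nomeet},
\[
\E_{x,y}\big[e^{I(0,s)}\1\{\text{no meeting in }(0,s]\}\,g(X_s,Y_s)\big]\le\sum_{x',y'}P_s(y,y')g(x',y')\le\|g\| .
\]
In the other direction, if $0\le f\le1$, then by \eqref{eq:meet} the function
\[
g(x,y)=(1+\kappa(y))^{-1}\,\E_{x,y}\big[\1\{1\text{ is marked}\}f(X_1,Y_1)\big]
\]
has $\|g\|\le1$. Start at time $m$ with $g=\1\{x=y\}$, which has norm $1$, and go backwards using the Markov property. Each piece turns a function of norm at most $1$ into a function bounded by $1$. Each step $k\in S$ turns a function bounded by $1$ into one of norm at most $1$.
\end{proof}

\subsection{The first passage formula}
Fix integers $1\le L\le m$. Put $q=\lfloor2m/L\rfloor$ and $M=(eL)^{2m/L}$. With maxima over $S\subset\{1,\dots,m\}$, define
\[
\Xi=\max_{|S|\le q}\sum_{k\in S}J(k-1,k),\qquad
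\Theta(X)=\max_{|S|\le q}\sum_{k\in S}\log\big(1+\kappa(X_{k-1})\big),
\]
and let $\bar\Theta=\E[\Theta(X)\mid\omega,X_0,X_m]$.

\begin{prop}\label{prop:key}
For any rates and any law of $X_0$,
\[
\E\,e^{J(0,m)-W_L(m)}\le M,\qquad \E\,e^{W_L(m)-J(0,m)-\Xi-\bar\Theta}\le M .
\]
\end{prop}

\begin{proof}
The number of subsets of an $m$-element set with at most $u$ elements is at most $L^u(1+1/L)^m\le L^ue^{m/L}$.

By subadditivity, $J(0,m)-W_L(m)$ is at most $\sum(J(U)-I(U))$, summed over the long intervals of an optimal partition. For a fixed family of non-overlapping long intervals, the exponential of this sum has mean at most $1$ by Lemma \ref{lem:basic}(b). A family is determined by its set of left endpoints and its set of right endpoints, each of size at most $m/L$. So there are at most $M$ families, and the first inequality follows.

For the second, let $Y_0=X_0$ and regard $m+1$ as marked and larger integers as unmarked. Define $k_0=0<k_1<\cdots$ as follows, stopping on reaching $m+1$. If $(k_i,k_i+L+1]$ contains a marked integer, let $k_{i+1}$ be the last such integer. Otherwise let $k_{i+1}$ be the first marked integer after $k_i$. In the first case the piece $U_i$ is short. In the second it is long and contains no meeting. In both cases $k_{i+2}\ge k_i+L+2$ whenever $k_{i+2}$ is defined. Hence $S=\{k_1,\dots,k_p\}$ has $p\le2(m+1)/(L+2)\le 2m/L$ elements.

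The pieces of $S$ and the unit intervals $[k-1,k]$, $k\in S$, partition $[0,m]$. So $W_L(m)-\Xi$ is at most the total price of the pieces. Therefore
\[
\1\{X_m=Y_m\}\,e^{W_L(m)-\Xi-\Theta(Y)}
\]
is at most the random variable in Lemma \ref{lem:chain} for this $S$, with the first choice of $\Phi_i$ on short pieces and the second on long pieces. Summing over the at most $M$ possible sets $S$ shows that its mean is at most $M$.

Finally, condition on the clocks and the path of $X$. The event $Y_m=X_m$ has probability $e^{-J(0,m)}$. Given this event, $Y$ has the law of $X$ given $(\omega,X_0,X_m)$. By Jensen's inequality the conditional mean of $\1\{X_m=Y_m\}e^{-\Theta(Y)}$ is at least $e^{-J(0,m)-\bar\Theta}$.
\end{proof}

We also need coarser grids. Multiplying all rates by $\ell$ turns time intervals of length $\ell$ into unit intervals. Let $W_{\ell,L}(t)$ be the resulting least price: endpoints lie in $\ell\Z$, and short means of length at most $L\ell$.

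\begin{cor}\label{cor:mesh}
Under {\rm(H1)}, for a uniform start and all $\ell\ge1$, $L\ge1$ and $t\in\ell\mathbb N$,
\[
\E|J(0,t)-W_{\ell,L}(t)|\le Ct/\sqrt L .
\]
\end{cor}

\begin{proof}
Let $m=t/\ell$. If $L\ge m$, the two quantities are equal by subadditivity. Otherwise apply Proposition \ref{prop:key} after rescaling. By Lemma \ref{lem:basic}(a),(e), each summand in $\Xi$ and $\Theta$ has $L^2$ norm at most $C\ell$. By Cauchy--Schwarz, $\E\Xi$ and $\E\bar\Theta=\E\Theta(X)$ are at most $C\ell\sqrt{qm}\le Ct/\sqrt L$. Also $\log(1+M)\le Cm/\sqrt L$. Now use \eqref{eq:jensen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpp}]
Take $m=t$. Since $c\le1$, we have $\kappa\le2$, so $\bar\Theta\le q\log3$. Also $\E[2^{N(k-1,k)}\mid\mathcal F_{k-1}]\le e$, so $\E e^\Xi\le Me^q$. Apply Markov's inequality to this bound and to the two bounds of Proposition \ref{prop:key}. Since $2\log M+q(1+\log3)\le R$, we get \eqref{eq:fpp}.

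For $r\ge R$ it follows that $|J(0,t)-W_L(t)|\le2r$ with probability at least $1-3e^{-r/2}$. Lemma \ref{lem:basic}(c) now gives the right inequality in \eqref{eq:profile}.

For the left inequality, a ring of $xy$ lowers $\|v\|_2^2$ by $\frac12(v(x)-v(y))^2$, where $\|\cdot\|_2$ is the Euclidean norm. Hence, as in \cite{AL},
\begin{equation}\label{eq:L2}
\E\|vA_{0,s}\|_2^2\le e^{-\gamma s}\|v\|_2^2\qquad\text{whenever }\textstyle\sum_xv(x)=0 .
\end{equation}
Split $A_{0,t}(x,\cdot)$ into its entries below $e^{5r}/n$ and the rest. The first part has squared norm at most $e^{5r}/n$. The second has expected mass $\pp_x(J(0,t)\le\lambda-5r)$. Applying \eqref{eq:L2} to the first part, centered, gives
\[
d_x(t+s)\le\pp_x\big(J(0,t)\le\lambda-5r\big)+\tfrac12e^{(5r-\gamma s)/2}.
\]
Take $s=6r/\gamma$ and use \eqref{eq:fpp} again.
\end{proof}

\begin{rem}\label{rem:matrices}
Let $A_{s,t}=B_{s+1}\cdots B_t$, where the $B_k$ are arbitrary i.i.d.\ stochastic matrices with mean $P$. When the pair moves from $(x,y)$ to $(x',y')$, declare a meeting with probability
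$\big(1-P(x,x')P(y,y')/\E[B_1(x,x')B_1(y,y')]\big)^+$.
Then Lemma \ref{lem:two} holds at integer times with
\[
\kappa(y)=\sum_x\big\|\E[B_1(x,\cdot)\otimes B_1(y,\cdot)]-P(x,\cdot)\otimes P(y,\cdot)\big\|_{\TV},
\]
and Lemma \ref{lem:chain} and Proposition \ref{prop:key} hold with the same proofs.
\end{rem}

\subsection{Comparison with the random walk}
From now on the start is uniform. The next lemma replaces the spectral gap.

\begin{lemma}\label{lem:compare}
Let $m\ge3$ and $r\ge0$. Let $\mathcal G$ be the event that for all $2\le k\le m-1$,
\[
J(0,k-1)+J(k,m)\ge\lambda+2r\qquad\text{and}\qquad1+\kappa(X_{k-1})\le e^r .
\]
Then, for any rates,
\[
d(m)\le\drw(m-2)+\sqrt{me^{-r}+2\pp(\mathcal G^c)} .
\]
\end{lemma}

\begin{proof}
Let $\widetilde P=\min\{P_{m-2},1/n\}$ and $\phi=\widetilde P/P_{m-2}$, both entrywise. Define random vectors
\begin{align*}
\xi(z)&=\E\big[\phi(X_1,X_{m-1})\1_{\mathcal G}\1\{X_m=z\}\bigm|\omega,X_0\big],\\
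\zeta(z)&=(A_{0,1}\widetilde PA_{m-1,m})(X_0,z),
\end{align*}
and let $\xi^0$ be defined like $\xi$ but without $\1_{\mathcal G}$. Then $\xi\le\xi^0\le A_{0,m}(X_0,\cdot)$. By double stochasticity, $\zeta\le1/n$ and $\E\|\zeta\|_1=1-\drw(m-2)$. Moreover $\zeta$ is the conditional mean of $\xi^0$ given $X_0$ and the clocks outside $(1,m-1]$. Hence
\[
\E\langle\xi,\zeta\rangle=\E\|\zeta\|_2^2-\E\langle\xi^0-\xi,\zeta\rangle\ge\E\|\zeta\|_2^2-\pp(\mathcal G^c)/n .
\]

Next write $\E\|\xi\|_2^2$ as an expectation over two particles with $X_0=Y_0$ and $X_m=Y_m$, each carrying the weight $\phi\1_{\mathcal G}$. On the event of no meeting in $(1,m-1]$, drop both indicators of $\mathcal G$. By \eqref{eq:nomeet}, this event contributes at most $\E\|\zeta\|_2^2$. Otherwise some $k\in\{2,\dots,m-1\}$ is marked. When $\mathcal G$ holds for both particles,
\[
1\le\frac{e^{-r}}n\cdot\frac{e^{J(0,k-1)+J(k,m)}}{1+\kappa(Y_{k-1})} .
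\]
So by Lemma \ref{lem:chain} with $S=\{k\}$, each $k$ contributes at most $e^{-r}/n$. Altogether,
\[
n\,\E\|\xi-\zeta\|_2^2\le me^{-r}+2\pp(\mathcal G^c).
\]
Finally,
\[
\|A_{0,m}(X_0,\cdot)-\pi\|_{\TV}\le\sum_z\big(\tfrac1n-\xi(z)\big)^+\le1-\|\zeta\|_1+\|\xi-\zeta\|_1 .
\]
Take expectations and apply Cauchy--Schwarz.
\end{proof}

\subsection{Cutoff from a typical start}
Assume (H1) and (H2) in this subsection. Write $\hI(U)=I(\lambda U)/\lambda$ and $\hJ(U)=J(\lambda U)/\lambda$. Put $\chi(\theta)=h-\bar K(\theta)/\theta$, which decreases to $0$ as $\theta\downarrow0$. Let $\Sigma_j(\theta)$ be the sum of $\hJ$ over the $j$ equal subintervals of $[0,\theta]$.

\begin{lemma}\label{lem:lln}
For fixed $\theta>0$, $\lim_{j}\limsup_n\E|\Sigma_j(\theta)-h\theta|=0$. Consequently,
\[
\E(\hJ(0,\theta)-h\theta)^+\to0,\qquad\limsup_n\E|\hJ(0,\theta)-h\theta|\le\theta\chi(\theta).
\]
\end{lemma}

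\begin{proof}
The mean of $\Sigma_j(\theta)$ tends to $j\bar K(\theta/j)$, which tends to $h\theta$ as $j\to\infty$. For large $n$ each summand has $L^2$ norm at most $C\theta/j$. We claim that the covariance of two non-adjacent summands tends to $0$ as $n\to\infty$. This gives $\limsup_n\Var\Sigma_j(\theta)\le C\theta^2/j$ and proves the first statement.

Let $g(x)=\E_x\hJ(0,\theta/j)$. This is an entropy divided by $\lambda$, so it lies in $[0,1]$. By the Markov property, the covariance is at most $C\Var_\pi(P_sg)^{1/2}$ in absolute value, where $s=\theta\lambda/j$. In the transitive case $g$ is constant. Otherwise choose $T=O(\lambda)$ with $T\ge s$ and $\drw(T)\to0$. Then $\Var_\pi(P_Tg)\le\drw(T)$. By the spectral theorem and H\"older's inequality, $\Var_\pi(P_sg)\le\Var_\pi(P_Tg)^{s/T}\to0$, as claimed.

The remaining statements follow from $\hJ(0,\theta)\le\Sigma_j(\theta)$ and $|Z|=2Z^+-Z$.
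\end{proof}

We can now express $J$, to first order, through the walk and the single number $h$. Let $F_m(\theta)$ be the minimum of
\[
\sum_U\min\{\hI(U),\,h|U|\}
\]
over partitions of $[0,\theta]$ into intervals $U$ with endpoints in $(\theta/m)\Z$.

\begin{prop}\label{prop:one}
For fixed $\theta>0$, $\lim_m\limsup_n\E|\hJ(0,\theta)-F_m(\theta)|=0$.
\end{prop}

\begin{proof}
By subadditivity, $\hJ(0,\theta)-F_m(\theta)$ is at most the sum of
$(\hJ(U)-\hI(U))^++(\hJ(U)-h|U|)^+$
over the finitely many grid intervals. Its mean tends to $0$ by Lemmas \ref{lem:basic}(b) and \ref{lem:lln}.

Conversely, fix $L$ and let $\ell=\theta\lambda/m$. Using a partition that is optimal for $W_{\ell,L}$, we get
\[
F_m(\theta)\le W_{\ell,L}(\theta\lambda)/\lambda+\sum_U\big|\hJ(U)-h|U|\big|,
\]
where the sum is over all grid intervals of length at most $L\theta/m$. There are at most $mL$ of these. By Corollary \ref{cor:mesh} and Lemma \ref{lem:lln},
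\[
\limsup_n\E\big(F_m(\theta)-\hJ(0,\theta)\big)^+\le C\theta/\sqrt L+L^2\theta\,\chi(L\theta/m).
\]
Let $m\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $1/h\le\beta<\infty$ and $\psi(s)=\min\{s/\beta,1\}$. Suppose that $\hI(0,s)\ge\psi(s)-\op$ for every $s>0$. Then $d(\theta\lambda)\le\drw(\theta'\lambda)+o(1)$ whenever $\theta>\max\{\beta,\theta'\}$.
\end{prop}

\begin{proof}
The function $\psi$ is subadditive and $\psi(s)\le hs$. So $F_m(s)\ge\psi(s)-\op$ for every $m$, and Proposition \ref{prop:one} gives $\hJ(0,s)\ge\psi(s)-\op$.

Choose $m\ge3$ so that $\delta=\theta/m$ satisfies $\theta-\delta>\beta$ and $\theta-2\delta\ge\theta'$. If $u,v\ge\delta$ and $u+v=\theta-\delta$, then
\[
\psi(u)+\psi(v)\ge\min\{(\theta-\delta)/\beta,\ 1+\psi(\delta)\}=:1+3\epsilon,
\]
and $\epsilon>0$. Apply Lemma \ref{lem:compare} with time unit $\delta\lambda$ and $r=\epsilon\lambda$. By stationarity, the conditions on $J$ in $\mathcal G$ hold with probability tending to $1$. So do the conditions on $\kappa$, since after rescaling $\E\kappa(X_{k-1})=O(\lambda)$. Hence $d(\theta\lambda)\le\drw((\theta-2\delta)\lambda)+o(1)$, and $\drw$ is nonincreasing.
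\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Part (i) follows from Lemmas \ref{lem:lln} and \ref{lem:basic}(c). For (ii), suppose the upper bound fails by some $\epsilon>0$ along a subsequence. There $\drw(\theta'\lambda)\le1-\epsilon$. By Lemma \ref{lem:basic}(c), $\hI(0,\theta')\ge1-o(1)$ with probability bounded away from $0$. Concentration then gives $\bar H(\theta')=1$, and concavity gives $\bar H(s)\ge\min\{s/\theta',1\}$ for all $s$. By concentration again, Proposition \ref{prop:crit} applies with $\beta=\theta'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The lower bound on the cutoff time is always given by Theorem \ref{thm:max}(i).

(i) We check the hypothesis of Proposition \ref{prop:crit} with $\beta=\max\{2\tau,1/h\}$. For $s\ge\tau$, Lemma \ref{lem:basic}(c) gives $\hI(0,s)\ge1-\op$. For $s<\tau$ let $j=\lceil\tau/s\rceil\le2\tau/s$. Let $B$ be the matrix $P_{s\lambda}$ with its entries below $n^{\epsilon-1/j}$ replaced by $0$. The Blakley--Roy inequality \cite{BR} states that $\langle v,B^jv\rangle\ge\langle v,Bv\rangle^j$ for a symmetric nonnegative matrix $B$ and a nonnegative unit vector $v$. Taking $v$ constant and using subadditivity of $I$,
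\[
\pp\big(\hI(0,s)\le1/j-\epsilon\big)^j\le\frac1n\sum_{x,y}B^j(x,y)\le\pp\big(\hI(0,js)\le1-j\epsilon\big).
\]
The right side tends to $0$ because $js\ge\tau$. So $\hI(0,s)\ge s/(2\tau)-\op$, as required.

(ii) If $a=\infty$, use (i) with $\tau$ small. Otherwise $\bar H(\theta)=1$ for $\theta>1/a$, so by concavity $\bar H(s)=as$ for $s\le1/a$. Fix such an $s$ and cut $[0,s]$ into $j$ equal intervals $U_i$. The variable $\sum_i\hI(U_i)-\hI(0,s)$ is nonnegative and its mean tends to $0$. By Lemma \ref{lem:basic}(b), $\hI(0,s)\ge\Sigma_j(s)-\op$. Letting $j\to\infty$ in Lemma \ref{lem:lln} gives $\hI(0,s)\ge hs-\op$. For $s>1/a$ we have $\hI(0,s)\ge1-\op$. So Proposition \ref{prop:crit} applies with $\beta=1/h\ge1/a$.

(iii) Sufficiency is Proposition \ref{prop:crit} with $\beta=1/h$. Conversely, suppose there is cutoff at $\lambda/h$, and let $s\le1/h<\theta$. Then $\drw(\theta\lambda)\le d(\theta\lambda)\to0$. Lemmas \ref{lem:basic} and \ref{lem:lln} give
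\[
1-\op\le\hJ(0,\theta)\le\hI(0,s)+h(\theta-s)+\op .
\]
Let $\theta\downarrow1/h$.
\end{proof}

\subsection{Identifying the entropy rate}
Between bounded times and times of order $\log n$, the rate of entropy production can drop. It drops no more for repeated averages than for the walk.

\begin{prop}\label{prop:local}
Assume {\rm(H1)}. Suppose that for each fixed $t$, $H(t)$ and $K(t)$ converge as $n\to\infty$ to finite limits $H_\infty(t)$ and $K_\infty(t)$. Let $a_\infty=\lim_{t\to\infty}H_\infty(t)/t$ and $h_\infty=\lim_{t\to\infty}K_\infty(t)/t$. Then
\[
0\le h_\infty-h\le a_\infty-a .
\]
\end{prop}

\begin{proof}
Concavity gives $h\le h_\infty$. Fix $\ell$ and $L$, and let $t$ be the multiple of $\ell$ nearest to $\theta\lambda$. Cut $[0,t]$ into blocks $B$ of length $\ell$. For an interval $U$ made of blocks, let $\Delta_J(U)=\sum_{B\subset U}J(B)-J(U)\ge0$, and define $\Delta_I$ likewise. By subadditivity of $I$, the sum of $\Delta_I$ over non-overlapping intervals is at most $\Delta_I([0,t])$. Therefore
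\[
W_{\ell,L}(t)\ge\sum_BJ(B)-\sum_B(J(B)-I(B))^+-\Delta_I([0,t])-\sum_{U\text{ short}}\Delta_J(U).
\]
Taking expectations and using Corollary \ref{cor:mesh},
\[
\frac{K(t)}t\ge\frac{K(\ell)-1}\ell-\Big(\frac{H(\ell)}\ell-\frac{H(t)}t\Big)-\sum_{j\le L}\frac{jK(\ell)-K(j\ell)}\ell-\frac C{\sqrt L}.
\]
Let $n\to\infty$, $\theta\to0$, $\ell\to\infty$ and $L\to\infty$, in this order.
\end{proof}

The next lemma is a version of the classical inequality between speed and entropy.

\begin{lemma}\label{lem:pos}
Assume {\rm(H1)}. Then $h>0$ if the graphs are expanders. Also $h>0$ if $\drw(\theta\lambda)\to0$ for some $\theta$ and the graph distance between two uniform vertices is at least a constant times $\lambda$ with high probability.
\end{lemma}

\begin{proof}
Let $\eta=A_{0,s}(X_0,\cdot)$. By Jensen's inequality and \eqref{eq:L2}, $K(s)\ge-\log\E\|\eta\|_2^2\ge-\log(e^{-\gamma s}+1/n)$. This proves the first claim.

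By Pinsker's inequality, a ring of $xy$ raises the entropy of $\eta$ by at least $(\eta(x)-\eta(y))^2/(2\eta(x)+2\eta(y))$. So by Cauchy--Schwarz, with the sum over edges,
\[
\frac d{ds}\E\dist(X_0,X_s)\le\frac12\E\sum_{xy}c_{xy}|\eta(x)-\eta(y)|\le\sqrt{\pi(c)K'(s)/2}.
\]
Hence $(\E\dist(X_0,X_t))^2\le t\,\pi(c)K(t)/2$. Taking $t=\theta\lambda$ gives $\bar K(\theta)>0$, and so $h>0$.
\end{proof}

To pass entropies to a local limit we need uniform integrability. For $J$ it follows from Lemma \ref{lem:basic}(a),(e). For $I$, let $(\tX_i)$ be the jump chain of $X$, let $Z_t$ be the number of jumps by time $t$, and put
\[
\Lambda(t)=2\log(Z_t+2)+\sum_{i<Z_t}\log\deg\tX_i .
\]
The sum of $e^{-\Lambda}$ over all finite paths from a given vertex is less than $1$. The probability of a given jump sequence by time $t$ is at most the heat kernel between its ends. Hence
\begin{equation}\label{eq:code}
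\E\,e^{I(0,t)-\Lambda(t)}\le1 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:local}]
For fixed $t$, local convergence gives convergence in law of $I(0,t)$ and $J(0,t)$. Since $\Lambda(t)\le C(1+N(0,t))$, their means converge too. The hypothesis on the walk gives $\bar H(\theta)=1$ for $\theta>1/a_\infty$, so $a\ge a_\infty$. By Proposition \ref{prop:local}, $a=a_\infty$ and $h=h_\infty$, along any subsequence. Bounded degrees force typical distances of order at least $\lambda$, so $h>0$ by Lemma \ref{lem:pos}. Now apply Theorem \ref{thm:free}(ii).
\end{proof}

\subsection{Cayley graphs}

\begin{proof}[Proof of Corollary \ref{cor:ex}(a)]
By \cite[Theorem 1]{HHPS}, $\Var I(0,t)$ for a conjugation-invariant walk is at most a universal constant times its value for the free abelian walk with the same rates. This is $O(t\log^2D)$ for $t\ge1$, so information is concentrated. Let $\tau=\inf\{\theta:\bar H(\theta)=1\}$, which is finite on expanders. For $\theta<\tau$, Lemma \ref{lem:basic}(c) gives $\drw(\theta\lambda)\to1$. For $\theta>\tau$ we have $\hI(0,\theta)\ge1-\op$, and the $L^2$ argument in the proof of Theorem \ref{thm:fpp}, applied to $P_t$, gives mixing after a further time $o(\lambda)$. So the walk has cutoff at $\tau\lambda$, as in \cite{Sa1}. Since $h>0$ by Lemma \ref{lem:pos}, Theorem \ref{thm:max} gives cutoff along a subsequence of any given subsequence.
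\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}(b)]
Probabilities here include the choice of the generators $g_i$. With high probability these are distinct, nonzero and span the group. We have $X_t-X_0=\sum_i\xi_ig_i$, where the $\xi_i$ are independent Bernoulli variables with mean $p=(1-e^{-t/D})/2$. Let $e^{-I^*}$ be the probability of the realized vector $\xi$. Two distinct vectors give the same sum with probability $2^{-k}$. Hence
\begin{equation}\label{eq:codes}
e^{-I(0,t)}=e^{-I^*}+\mathcal R,\qquad\mathcal R\ge0,\quad\E\mathcal R\le2^{-k}.
\end{equation}
At $t=sk$ the law of large numbers gives $I^*/\lambda\to\alpha\,\mathsf b((1-e^{-s/\alpha})/2)$. Also $\E e^{I(0,t)}\le n$. So $I(0,t)/\lambda$ converges in $L^1$ to the minimum of this number and $1$, and information is concentrated. The walk has cutoff at $s_\alpha k$, as first shown by Wilson \cite{Wi}. Indeed, the lower bound is Lemma \ref{lem:basic}(c). For the upper bound, the law of $X_t-X_0$ restricted to $\{I^*\ge\lambda+r\}$ has expected squared norm at most $(1+e^{-r})/n$.

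It remains to show that $h=\log2$, for then $\lambda/h=k$. We have $K(t)\le t\log2$. For the converse take $t=\lfloor\epsilon k\rfloor$ with $\epsilon$ a small constant, and fix $L$.

On a short interval, $J=N\log2$ unless some ring joins two vertices that already carry mass. The number of such vertices is dominated by a Yule process, and each edge has rate $1/D$. So $\E(N\log2-J)\to0$ on short intervals.

On a long interval of length $s\le t$, the sum $\sum_i\xi_i$ is binomial with mean at least $s/3$, and $I^*\ge\log(1/\epsilon)\sum_i\xi_i$. So \eqref{eq:codes} gives $\pp(I<2s)\le Ce^{-s/C}$. Since $N$ is dominated by a Poisson variable of mean $s$, it follows that $\E(N\log2-I)^+\le Ce^{-s/C}$.

Summing these deficits over all intervals gives $\E W_L(t)\ge t(\log2-Ce^{-L/C}-o(1))$. By Corollary \ref{cor:mesh}, and since $L$ is arbitrary, $K(t)/t\to\log2$ in probability. Theorem \ref{thm:max} finishes the proof.
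\end{proof}

\begin{rem}\label{rem:fail}
In this example take $\alpha$ with $s_\alpha>1$, and add rate $2/(n\lambda)$ to every pair of vertices. The walk now also jumps to a uniform vertex at rate $1/\lambda$, so $\drw(\theta\lambda)\le e^{-\theta}$. These jumps add at most $1/n$ to the heat kernel, and the proof that $h=\log2$ still applies. Fix $\theta$ with $k<\theta\lambda<s_\alpha k$ and a small $\epsilon>0$. With probability $e^{-(\theta-\epsilon)}$ there is no uniform jump during $[\epsilon\lambda,\theta\lambda]$. On that event $\hJ(0,\theta)\le h\epsilon+\hI(\epsilon,\theta)+\op$ stays below a constant less than $1$. Hence $d(\theta\lambda)\ge e^{-(\theta-\epsilon)}-o(1)$, and the conclusion of Theorem \ref{thm:max}(ii) fails.
\end{rem}

\subsection{The giant component}
We prove Corollary \ref{cor:ex}(c). The following facts hold with high probability. By passing to subsequences, we may treat the giants as a deterministic sequence that satisfies them.
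\begin{itemize}
\item[(G1)] The degrees are at most $\lambda$ and all moments of the degree distribution are bounded. Typical distances are of order $\lambda$. The graphs converge locally to the Poisson$(\mu)$ Galton--Watson tree $\mathcal T$ conditioned to survive. See \cite{vdH}.
\item[(G2)] For every $\epsilon>0$ there is $\delta>0$ such that every set of between $\epsilon n$ and $(1-\epsilon)n$ vertices has at least $\delta n$ boundary edges \cite{LM}.
\item[(G3)] Discrete-time simple random walk from a uniform vertex mixes in $(1+o(1))\lambda/(\nu\sigma)$ steps \cite[Theorem 1]{BLPS}. The constants $\nu,\sigma>0$ are defined on $\mathcal T$. Almost surely the walk has depth $(\nu+o(1))k$ after $k$ steps, and the $j$th vertex $v_j$ of its limiting ray has harmonic measure $e^{-(\sigma+o(1))j}$. See \cite{LPP} and \cite[Section 1]{BLPS}.
\end{itemize}
The jump chain of $X$ is simple random walk. The work is to carry (G3) through the random change of time. By (G2), for each $\epsilon>0$ there is $C_\epsilon$ such that, for large $n$,
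\begin{equation}\label{eq:iso}
\pi(\Gamma)\pi(\Gamma^c)\le\epsilon+C_\epsilon|\partial\Gamma|/n\qquad\text{for all }\Gamma\subset V .
\end{equation}

\emph{Step 1: the number of jumps.} Let $0\le f\le1$. Apply \eqref{eq:iso} to the level sets of $P_sf$ and integrate over the level. The Dirichlet form of $P_sf$ is at most $1/s$, so Cauchy--Schwarz gives $\Var_\pi(P_sf)\le\epsilon+C_\epsilon's^{-1/2}$. Thus time averages of bounded functions of $X$ concentrate. The process $Z_t-\frac12\int_0^t\deg X_s\,ds$ is a martingale of variance $O(t)$. Truncating the degree, we get $Z_t/t\to\rho$ in probability as $n,t\to\infty$, where $\rho$ is half the mean root degree of $\mathcal T$. By local convergence the same holds on $\mathcal T$.

\emph{Step 2: $a_\infty\le\rho\nu\sigma$.} By (G1) and stationarity, $\Lambda(t)/t$ is bounded in $L^2$ for $t\ge1$. So by \eqref{eq:code}, $I(0,t)/t$ is uniformly integrable. Hence $H(t)$ and $K(t)$ converge to their values on $\mathcal T$, and it suffices to bound $I(0,t)$ in probability on $\mathcal T$.

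Let $j=\lfloor(\rho\nu-\epsilon)t\rfloor$. By Step 1 and (G3), with probability tending to $1$ as $t\to\infty$, the vertex $X_t$ is a descendant of $v_j$ at distance at most $3\epsilon t$ from it, and $v_j$ has harmonic measure at least $e^{-(\sigma+\epsilon)j}$. At most $e^{(\sigma+\epsilon)j}$ vertices of depth $j$ have this last property. By stationarity, the sum of $\log\deg\tX_i$ over those $i<Z_t$ with $\deg\tX_i>D$ has mean at most $\delta_D^2t$, where $\delta_D\to0$ as $D\to\infty$. So, outside a further event of probability $\delta_D$, the product of the degrees on the path from $v_j$ to the parent of $X_t$ is at most $Q=D^{3\epsilon t}e^{\delta_Dt}$. In each generation, a vertex has at most $Q$ descendants with this property.

Thus, with probability at least $1-\delta_D-o(1)$, $X_t$ lies in a set determined by $\mathcal T$ of size at most $(3\epsilon t+1)Qe^{(\sigma+\epsilon)j}$. On that event $I(0,t)$ exceeds the logarithm of this size by more than $r$ with probability at most $e^{-r}$. Let $t\to\infty$, $\epsilon\to0$ and $D\to\infty$.

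\emph{Step 3: $\bar H(\theta)=1$ for $\theta>1/(\rho\nu\sigma)$.} Choose $k_0$ so that $k_0/\lambda$ has a limit strictly between $1/(\nu\sigma)$ and $\rho\theta$. Let $\pi'$ be the degree-biased law on $V$. By (G3), with probability $1-o(1)$ the $k_0$-step transition probability from $\tX_0$ to $\tX_{k_0}$ is at most $2\pi'(\tX_{k_0})$. Given $X_0$, the law of $\tX_k$ restricted to this event is at most $2\pi'$ for every $k\ge k_0$. By Step 1, $k_0\le Z_{\theta\lambda}\le\lambda^2$ with probability $1-o(1)$. So, outside an event of vanishing probability, the conditional law of $X_{\theta\lambda}$ is at most $2\lambda^2\pi'\le n^{-1+o(1)}$. This gives $\hI(0,\theta)\ge1-\op$ and proves the claim.

Steps 2 and 3 give $a\ge\rho\nu\sigma\ge a_\infty$. By Proposition \ref{prop:local}, $a=\rho\nu\sigma$ and $h=h_\infty$.

\emph{Step 4: the walk mixes.} Let $t=\theta\lambda$ with $\theta>1/a$. By Step 3, concavity and $H\le\lambda$, we have $H'(t)\to0$. Let $\Delta(x,y)=\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\TV}$. With sums over edges $xy$, symmetry of $P_t$ gives
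\[
H'(t)=\frac1{2n}\sum_{xy}\sum_z\big(P_t(x,z)-P_t(y,z)\big)\log\frac{P_t(x,z)}{P_t(y,z)} .
\]
Since $(u-v)\log(u/v)\ge2(u-v)^2/(u+v)$, Cauchy--Schwarz gives $\frac1n\sum_{xy}\Delta(x,y)\le\sqrt{\pi(c)H'(t)}\to0$.

Take a unit-intensity Poisson process on $V\times(0,\infty)$. Let $\Gamma$ be the set of $x$ for which $\{(z,u):u<P_t(x,z)\}$ contains no point. Then
\[
\pp(x\in\Gamma,\ y\notin\Gamma)=e^{-1}\big(1-e^{-\Delta(x,y)}\big),
\]
which lies between $\Delta(x,y)/(2e)$ and $\Delta(x,y)$. Taking expectations in \eqref{eq:iso},
\[
\drw(t)\le\frac1{n^2}\sum_{x,y\in V}\Delta(x,y)\le2e\,\epsilon+o(1).
\]
As $\epsilon$ is arbitrary, $\drw(t)\to0$.

Finally, $h>0$ by (G1) and Lemma \ref{lem:pos}. Theorem \ref{thm:free}(ii) now gives cutoff at $\lambda/h_\infty$. \qed

\end{document}
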